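# Which spin manifolds are limits of matrix geometries?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral triple of a closed connected Riemannian spin manifold is a limit of finite-dimensional spectral triples, in Latrémolière's spectral propinquity, if and only if its dimension $n$ is even. The approximants can then be taken to be Barrett's fuzzy spaces, of a Clifford type depending only on $n$. In every dimension the doubled Dirac operator is a limit of fuzzy spaces of KO-dimension $n$, and the undoubled one never is. The construction is explicit, and the real structures, Connes metrics and spectral actions also converge.

## 1. Introduction

Barrett [1] introduced *fuzzy spaces*, which are finite real spectral triples over $M_N(\mathbb C)$, as finite approximations to Riemannian manifolds. They are the integration variables of the Dirac ensemble models of quantum gravity [2, 3]. Barrett left the question of approximation open. He also found that fermions are doubled on the fuzzy sphere, and proposed testing the principle that "a fuzzy space can only approximate trivial spinor data". We ask which manifolds are limits of fuzzy spaces, and whether doubling is necessary.

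**Previous results.** To our knowledge, all earlier constructions in this setting concern homogeneous spaces.

* Dirac eigenvalues are reproduced for the round sphere by Grosse–Prešnajder [4] and Barrett [1], and for certain flat 2-tori by Barrett–Gaunt [5]. Barrett has announced a notion of limit covering coadjoint orbits [6].
* Rieffel [7] constructed Dirac operators on matrix algebras whose metrics converge to those of coadjoint orbits. He notes that these triples do not converge to those of the orbits in the spectral propinquity [8, 9].
* Latrémolière [10] proved that fuzzy tori converge in the spectral propinquity to a nonstandard triple on classical and quantum tori. In 2026 he obtained an amplification of the standard flat triple, using *twisted* spectral triples [11].

Outside this setting, spectral truncations [12] replace algebras by operator systems. Norm resolvent convergence is known for Wilson–Dirac operators on flat lattices [13, 14] and for nonlocal versions defined directly on a manifold [15].

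**Theorem 1.** Let $M$ be a closed connected Riemannian spin manifold of dimension $n\ge1$, with spinor bundle $\mathbb S$ and Dirac operator $D_M$. Limits are taken in the spectral propinquity.

1. The triple $(C(M),L^2(\mathbb S),D_M)$ is a limit of finite-dimensional spectral triples if and only if $n$ is even. In that case it is a limit of fuzzy spaces of KO-dimension $n-1$.
2. For every $n$, the doubled triple $(C(M),L^2(\mathbb S\oplus\mathbb S),D_M\oplus-D_M)$ is a limit of fuzzy spaces of KO-dimension $n$. The undoubled triple never is.

In both existence statements the Clifford type depends only on $n$, and all conclusions of Theorem 2 below hold.

Thus the spinor bundle need not be trivial. The actual obstruction is an index, as in the Nielsen–Ninomiya theorem [16]. Our Clifford types are large, and our approximations need not respect the isometries of $M$.

**Method.** The starting idea is that of Nguyen and Schenkel [17], who induce a noncommutative Dirac operator from a simpler ambient space. They use a free spinor module, the tangential projection of flat derivatives with a Gauss correction, and Clifford multiplication by the normal. Classically this construction gives $D_M$ for even $n$ and $D_M\oplus-D_M$ for odd $n$, and the normal anticommutes with the result [18].

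We regard matrices as kernels on $M\times M\subset\mathbb R^{2d}$ and induce the Dirac operator on the diagonal. The diagonal is cut out by constraints that respect the first-order condition. The normal gives an energy identity which survives truncation to finite matrices and excludes spurious modes. We also use a version of Wilson's mass term and Gaussian localization in the manner of Witten [19].

## 2. Definitions and the general theorems

For $s\in\mathbb Z/8$, put $\epsilon=-1$ if $s\in\{2,3,4,5\}$, $\epsilon'=-1$ if $s\in\{1,5\}$, and $\epsilon''=-1$ if $s\in\{2,6\}$. All other signs are $+1$. Conditions involving gradings are omitted when $s$ is odd.

**Fuzzy spaces** [1]. Let $V$ be an irreducible Clifford module of type $(p,q)$, where $p+q\ge1$, with charge conjugation $j$ and chirality $\gamma$. The KO-dimension is $s=q-p$. A fuzzy space has algebra $M_N=M_N(\mathbb C)$, acting on the left on $V\otimes M_N$, and
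$$J(v\otimes m)=jv\otimes m^*,\qquad \Gamma=\gamma\otimes1,\qquad D=\theta+\epsilon'J\theta J^{-1}.$$
Here $\theta\in\operatorname{End}(V)\otimes M_N$ is any self-adjoint element anticommuting with $\Gamma$, acting on the left. By [1, §3], these are exactly the Dirac operators allowed by the axioms, including the first-order condition.

**Spectral propinquity.** We use the formulation in [9]. For a spectral triple $(A,H,D)$, put $\mathsf L(a)=\|[D,a]\|$ for self-adjoint $a$, and $\mathsf{DN}(\xi)=\|\xi\|+\|D\xi\|$. A *quantum compact metric space* is a unital C\*-algebra with a densely defined, lower semicontinuous Leibniz seminorm whose dual distance metrizes the weak\* topology on states. The triple is *metric* if $(A,\mathsf L)$ is such a space. Limits always refer to metric triples.

A *tunnel* between two metric triples consists of:

* quantum compact metric spaces $(\mathfrak D,\mathsf L)$ and $(\mathfrak E,\mathsf L')$;
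* a $\mathfrak D$–$\mathfrak E$ correspondence $\mathcal M$ with a densely defined norm $\mathsf{TN}\ge\|\cdot\|$ whose unit ball is compact;
* morphisms of correspondences $(\Pi_i,\pi_i,\vartheta_i):(\mathcal M,\mathfrak D,\mathfrak E)\to(H_i,A_i,\mathbb C)$, $i=1,2$, under which $\mathsf L_i$ and $\mathsf{DN}_i$ are the quotients of $\mathsf L$ and $\mathsf{TN}$.

One requires the modular and inner Leibniz inequalities
$$\mathsf{TN}(d\omega)\le(\|d\|+\mathsf L(d))\mathsf{TN}(\omega),\qquad \mathsf L'(\langle\omega,\omega'\rangle)\le2\,\mathsf{TN}(\omega)\mathsf{TN}(\omega'),$$
the latter for real and imaginary parts. Allowing larger fixed Leibniz constants changes nothing below. The *extent* is at most $\varepsilon$ if every state of $\mathfrak D$ or $\mathfrak E$ is within $\varepsilon$ of a state pulled back from each side.

A sequence of triples converges if there are $\varepsilon_k\to0$ and tunnels to the limit, of extent at most $\varepsilon_k$, with the following property. For each vector in either unit $\mathsf{DN}$-ball there is a vector in the other such that the pair $(\xi_1,\xi_2)$ satisfies
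$$|\langle e^{itD_1}\xi_1,\Pi_1\omega\rangle-\langle e^{itD_2}\xi_2,\Pi_2\omega\rangle|\le\varepsilon_k\mathsf{TN}(\omega)\quad\text{for all }\omega\text{ and }0\le t\le1/\varepsilon_k.\tag{1}$$

**Dirac data.** Let $M$ be a closed connected Riemannian $n$-manifold. A *Dirac datum of KO-dimension $s$* consists of:

* a Hermitian bundle $E$ and a formally self-adjoint first-order differential operator $D$ with $[D,f]^2=-|df|^2$ for real smooth $f$;
* an antiunitary bundle map $j$ with $j^2=\epsilon$ and $jD=\epsilon'Dj$;
* a self-adjoint bundle involution $\gamma$ with $\gamma D=-D\gamma$ and $j\gamma=\epsilon''\gamma j$.

With $H=L^2(E)$, the triple $(C(M),H,D)$ is metric and $\mathsf L=\operatorname{Lip}$. A *normal* is a self-adjoint bundle involution $\beta$ with
$$\beta D=-D\beta,\qquad\beta\gamma=-\gamma\beta,\qquad j\beta=\epsilon'\beta j.$$

**Theorem 2 (approximation).** Suppose a Dirac datum has a normal and $\operatorname{rank}E$ is a power of two. There is a type $(p,q)$, with $q-p\equiv s$ and depending only on $n$, $s$ and $\operatorname{rank}E$, with the following property. For small $r>0$ there are fuzzy spaces $(M_N,H_r,D_r,J_r,\Gamma_r)$ of this type with $N=O(r^{-36n})$, unital \*-homomorphisms $Q_r:C(M)\to M_N$, and contractions $U_r:H\to H_r$ such that, as $r\to0$:

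**(a)** $U_r^*U_r-1$, $Q_r(f)U_r-U_rf$ and $J_rU_r-U_rj$ tend to zero strongly, and $\Gamma_rU_r=U_r\gamma$.

**(b)** $\|(D_r+i)^{-1}-U_r(D+i)^{-1}U_r^*\|=O(r^{1/2})$.

**(c)** The norm Hausdorff distance between $\{a:\mathsf L_r(a)\le1\}$ and $Q_r\{f:\operatorname{Lip}f\le1\}$ tends to zero.

**(d)** The fuzzy spaces are metric and converge to $(C(M),H,D)$ in the spectral propinquity.

**(e)** $\operatorname{Tr}g(D_r)\to\operatorname{Tr}g(D)$ for every Schwartz function $g$.

**Theorem 3 (obstruction).** Let a metric spectral triple $(A,H,D)$ be a limit of finite-dimensional ones $(A_k,H_k,D_k)$.

**(i)** Its index pairing with $K_1(A)$ vanishes.

**(ii)** If the approximants have gradings with $\operatorname{Tr}(\Gamma_ka)=0$ for all $a\in A_k$, then the limit has a grading whose index pairing with $K_0(A)$ vanishes.

## 3. The construction

Constants in $\lesssim$ and $O(\cdot)$ are independent of $r$, and $\|\cdot\|_1$ is the $H^1$ norm. Set
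$$\ell=r^2,\qquad\Omega=r^{-6},\qquad h=\Omega^{-6}.$$
Subscripts $x,y$ indicate the variable of $M\times M$ in which an operator acts.

### 3.1 The extrinsic form of $D$

The maps $i,j,\gamma,\beta$ generate a finite group of real-linear isometries of $E$. Averaging a local trivialization over this group and taking its polar part gives equivariant isometric local trivializations. Cover $M$ by $n+1$ open sets, each a disjoint union of small ones. Choose such trivializations $\tau_k$ over them, and subordinate smooth real functions with $\sum\phi_k^2=1$.

The map $v\mapsto(\phi_k\tau_kv)_k$ embeds $E$ isometrically in a trivial bundle $M\times V_0$ on which $j,\gamma,\beta$ are *constant*. Adding copies of the fibre, we make $\dim V_0$ a power of two. Let $e$ be the projection onto $E$. It commutes with $j,\gamma,\beta$. Extend $D$ by zero on $E^\perp$.

By Nash's theorem there is an isometric embedding $X:M\to\mathbb R^d$ with $d=d(n)$. Let $\partial_a$ be the derivative along $\nabla X_a$, the tangential projection of the $a$-th flat direction. Adding the mean curvature term gives the real skew-symmetric operator
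$$\delta_a=\partial_a+\tfrac12\operatorname{div}\nabla X_a.$$
Define
$$c_a=[D,X_a],\qquad K=\tfrac12\sum_a(c_a\delta_a+\delta_ac_a),\qquad Z=D-K,\qquad T=K+\tfrac12Z.$$
Since $df=\sum_a(\partial_af)\,dX_a$, we have $[K,f]=[D,f]$. So $Z$ is a smooth Hermitian matrix function. The operator $T$ is symmetric, anticommutes with $\beta$ and $\gamma$, and satisfies $jT=\epsilon'Tj$.

Let $b$ be the column of $2d$ scalar operators $r\delta_a$ and $ir(\delta_a+2\ell^{-2}X_a)$. Put
$$\mathbf T=T_x+T_y,\qquad B=b_x+\bar b_y,\qquad z=X(y)-X(x).$$
The components of $B$ are the constraints
$$B_a'=r(\delta_a^x+\delta_a^y),\qquad B_a''=ir(\delta_a^x-\delta_a^y-2\ell^{-2}z_a).$$

### 3.2 Cutoffs

Let $\Delta\ge0$ be the scalar Laplacian, acting componentwise. Put
$$\Lambda=(1+\Delta)^{1/2},\qquad S_t=(1+t\Lambda^2)^{-1},\qquad S=S_{\Omega^{-2}},\qquad\mathbf S=S_xS_y.$$
For a fixed first-order differential operator $L$, define
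$$L^\flat=\frac1{2\log\Omega}\int_{\Omega^{-8}}^{\Omega^{-6}}S_tLS_t\,\frac{dt}t.$$
Define $b^\flat,B^\flat,\mathbf T^\flat$ by replacing $\delta_a,T$ with $\delta_a^\flat,T^\flat$ and leaving $X_a$ unchanged. Set
$$\widetilde\Lambda=\Lambda(1+\Lambda/\Omega)^{-1},\qquad w=r^{-1}(1-e)+r^3\widetilde\Lambda,\qquad\mathbf w=w_x+w_y.$$

Let $Y\subset M$ be a maximal $h$-separated set, and let $N=|Y|\lesssim h^{-n}$. Let $P$ be the orthogonal projection onto functions constant on the Voronoi cells of $Y$, and put $\mathbf P=P_xP_y$. The cells lie in balls of radius $h$ with bounded overlap. The Poincaré inequality on these balls gives
$$\|(1-\mathbf P)\Phi\|\lesssim h\|\Phi\|_1.\tag{2}$$

Identify $M_N$ with $\operatorname{End}(PL^2(M))$, using the normalized indicator functions as a basis. Taking integral kernels identifies $M_N$ with $\mathbf PL^2(M\times M)$. Left multiplication then acts in $x$, and $(J\Psi)(x,y)=j\Psi(y,x)$. Put $Q_r(f)=\operatorname{diag}(f(y))_{y\in Y}$. This is multiplication by a step function $f_h$.

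Join distinct points of $Y$ at distance at most $3h$. The degrees of this graph are bounded by a constant $\nu$. With $\mathrm{Adj}$ its adjacency matrix, define
$$\Xi_1=\frac{\mathrm{Adj}}{3h\nu}+\frac1h+\frac1r,\qquad\Xi_2=N\|\Xi_1\|\operatorname{diag}(1,\dots,N).$$
Both are real symmetric matrices bounded below by $1/r$.

### 3.3 The fuzzy space

Let $V=V_0\oplus V_0^{2d}\oplus V_0^m$, where $m\ge2$ is least such that $1+2d+m$ is a power of two. Give $V$ the real structure $j\oplus\epsilon'j\oplus j$ and the grading $\gamma\oplus-\gamma\oplus\gamma$. The grading has trace zero, because $\beta\gamma=-\gamma\beta$.

A Hilbert space with a real structure and a traceless grading of given signs is determined, up to unitary equivalence, by its dimension. To see this, choose real or quaternionic orthonormal bases, or, if $\epsilon''=-1$, a basis of $V^+$ together with its image under the real structure. Since $\dim V=2^k$ with $k\ge2$, we may identify $V$ with an irreducible Clifford module with $\lfloor(p+q)/2\rfloor=k$ and $q-p\equiv s$.

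On the *main block* $V_0\oplus V_0^{2d}$, define
$$\theta=P\begin{pmatrix}T^\flat+\beta w&b^{\flat*}\\ b^\flat&-\beta/r\end{pmatrix}P.$$
On the first of the remaining $m$ copies put $\theta=\beta\otimes\Xi_1$, and on the others put $\theta=\beta\otimes\Xi_2$. Then $\theta$ is self-adjoint and odd, so it defines a fuzzy space. On the main block its Dirac operator is
$$D_r=\mathbf P\begin{pmatrix}\mathbf T^\flat+\beta\mathbf w&B^{\flat*}\\ B^\flat&-2\beta/r\end{pmatrix}\mathbf P.\tag{3}$$
On the other blocks $D_r=\beta((\Xi_i)_x+(\Xi_i)_y)$, so $|D_r|\ge2/r$ there. These blocks serve only to control the Lipschitz ball.

Finally, let
$$G(x,y)=\alpha(x)e^{-|z|^2/(2\ell^2)},$$
where $\alpha>0$ is chosen so that $\int G^2\,dy=1$. The formula $(I_0\varphi)(x,y)=G(x,y)\varphi(x)$ defines an isometry $L^2(M,V_0)\to L^2(M\times M,V_0)$. Let $I$ be its restriction to $H$, with values in the first summand of $V$, and put $U_r=\mathbf PI$.

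## 4. Two lemmas

**Lemma 4 (induction to the diagonal).** For $\varphi\in C^\infty(E)$ and $\psi\in H^1(M\times M,V_0)$,
$$\|I\varphi\|_1\lesssim r^{-2}\|\varphi\|_1,\qquad\|BI\varphi\|+\|\mathbf wI\varphi\|\lesssim r\|\varphi\|_1,\tag{4}$$
$$\|\mathbf TI\varphi-ID\varphi\|\lesssim\|\varphi\|,\qquad\|I^*\mathbf TI\varphi-D\varphi\|\lesssim r^2\|\varphi\|,\tag{5}$$
$$\|\psi-I_0I_0^*\psi\|\lesssim r\|B\psi\|+r^2\|\psi\|.\tag{6}$$

*Proof.* The length $|z|$ is comparable to $\operatorname{dist}(x,y)$. Hence $\int(1+|z|/\ell)^kG^2\,dy\lesssim1$ for each $k$, uniformly in $x$. Write $O_*$ for any function bounded by a constant times $(1+|z|^2/\ell^2)G$. Multiplication of $\varphi(x)$ by such a function is uniformly bounded from $L^2(M)$ to $L^2(M\times M)$.

The tangential projections of $z$ at $x$ and at $y$ both equal $z+O(|z|^2)$. Therefore
$$\partial_a^yG=-\ell^{-2}z_aG+O_*,\qquad\partial_a^xG=\ell^{-2}z_aG+(\partial_a\log\alpha)G+O_*.$$
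Add these equations, multiply by $G$ and integrate in $y$. We have $\int G\,\partial_a^xG\,dy=0$ by normalization, and $\int G\,\partial_a^yG\,dy=O(1)$ by integration by parts. It follows that
$$|\nabla\log\alpha|\lesssim1,\qquad\partial_a^xG=\ell^{-2}z_aG+O_*,\qquad\partial_a^yG=-\ell^{-2}z_aG+O_*.\tag{7}$$

*Proof of (4).* The first bound follows from (7). The terms in $\ell^{-2}z$ cancel in $BI\varphi$, so its components are, up to factors of $i$, of the form $r(G\partial_a\varphi+O_*\varphi)$. Also $(1-e(x))\varphi(x)=0$ and $|(1-e(y))\varphi(x)|\lesssim|z||\varphi(x)|$. Thus
$$\|\mathbf wI\varphi\|\lesssim r^{-1}\ell\|\varphi\|+r^3\|I\varphi\|_1\lesssim r\|\varphi\|_1.$$

*Proof of (5).* Since $T=D-Z/2=K+Z/2$,
$$\mathbf TI\varphi-ID\varphi=\sum_ac_a(x)(\partial_a^xG)\varphi(x)+K_y\bigl(G\varphi(x)\bigr)+\tfrac12\bigl(Z(y)-Z(x)\bigr)G\varphi(x).$$
By (7), this equals $\ell^{-2}\sum_a(c_a(x)-c_a(y))z_aG\varphi+O_*\varphi=O_*\varphi$, which gives the first bound.

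Now multiply the displayed identity by $G$ and integrate in $y$. The first term gives zero by normalization. The second gives
$$\tfrac12\sum_a\int\bigl(Gc_a\delta_aG-(\delta_aG)c_aG\bigr)\,dy\;\varphi(x)=0.$$
The third is $O(\ell)|\varphi(x)|$. This proves the second bound.

*Proof of (6).* Put $A_a=\delta_a^y+\ell^{-2}z_a=(B_a'+iB_a'')/(2r)$. We claim that, uniformly in $x$ and for small $\ell$,
$$\|v\|\lesssim\ell\|Av\|\qquad\text{for }v\in H^1(M),\quad v\perp G(x,\cdot).\tag{8}$$
If not, there are $\ell\to0$, points $x_\ell$ and unit vectors $v_\ell\perp G(x_\ell,\cdot)$ with $\ell\|Av_\ell\|\to0$. The divergence of $\sum_az_a\nabla X_a$ is bounded. Expanding $\|Av\|^2$ and integrating by parts therefore gives
$$\ell^2\|\nabla v\|^2+\ell^{-2}\|zv\|^2\lesssim\ell^2\|Av\|^2+\|v\|^2.$$
So the rescaled functions $\ell^{n/2}v_\ell(\exp_{x_\ell}\ell\zeta)$ are bounded in $H^1_{\rm loc}$ and have uniformly small $L^2$ tails. A subsequence converges to a unit vector $v\in L^2(\mathbb R^n)$.

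The components of $\ell Av_\ell\to0$ tangent to $M$ at $x_\ell$ give $(\nabla+\zeta)v=0$. Hence $v$ is a multiple of $e^{-|\zeta|^2/2}$. But orthogonality passes to the limit and gives $v\perp e^{-|\zeta|^2/2}$. This contradiction proves (8).

Apply (8) componentwise to $(\psi-I_0I_0^*\psi)(x,\cdot)$ and integrate in $x$. Since $A_aG=O_*$, we get $\|\psi-I_0I_0^*\psi\|\lesssim\ell\|A\psi\|+\ell\|\psi\|$, which implies (6). ∎

**Lemma 5 (cutoffs).** For a fixed first-order operator $L$ and a fixed smooth function $f$,
$$\|L^\flat\|\lesssim\Omega^4,\qquad\|[L^\flat,f]\|\le\|[L,f]\|+O\bigl((\log\Omega)^{-1/2}\bigr).\tag{9}$$
For $\mathbf L\in\{\mathbf T,B,B^*\}$ and smooth $\Phi$,
$$\|(\mathbf L^\flat\mathbf P\mathbf S-\mathbf S\mathbf L)\Phi\|\lesssim\min\bigl(\|\Phi\|,\ r^3\|\Phi\|_1\bigr).\tag{10}$$

*Proof.* Put $q_t=\sqrt t\,\Lambda S_t$. By the spectral theorem, $\|q_t\|\le1$ and $\int_0^\infty\|q_t\xi\|^2\,dt/t=\|\xi\|^2$. The first fact gives $\|L^\flat\|\lesssim\Omega^4$. Next,
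$$[S_tLS_t,f]=S_t[L,f]S_t+S_tL[S_t,f]+[S_t,f]LS_t,$$
$$\Lambda[S_t,f]=-q_t\bigl([\Delta,f]\Lambda^{-1}\bigr)q_t.$$
Thus $\|S_tL[S_t,f]\xi\|\lesssim\|q_t\xi\|$. By Cauchy–Schwarz, the average of the second term over $t$ has norm $O((\log\Omega)^{-1/2})$. The third term is handled by taking adjoints. This proves (9).

For (10), write the operator as
$$\mathbf L^\flat(\mathbf P-1)\mathbf S+(\mathbf L^\flat-\mathbf L)\mathbf S+[\mathbf L,\mathbf S].$$
By (2) and (9), the first term has norm $O(\Omega^4h\Omega)=O(\Omega^{-1})$.

For the second, use $L-S_tLS_t=(1-S_t)L+S_tL(1-S_t)$ and $\|(1-S_t)\Lambda^{-1}\|\le\sqrt t$. For $t\le\Omega^{-6}$ these give
$$\|(L-S_tLS_t)S\|\lesssim\sqrt t\,\|\Lambda^2S\|\le\Omega^{-1}.$$

For the third, $[L,S]=\Omega^{-2}S[\Delta,L]S$, and $[\Delta,L]$ has order at most two. Hence $\|[L,S]v\|\lesssim\min(\|v\|,\Omega^{-1}\|v\|_1)$. The only terms of $\mathbf L$ with large coefficients are multiples of $r^{-3}X_a$. For these the same identity gives $r^{-3}\|[X_a,S]\|\lesssim r^{-3}\Omega^{-1}=r^3$. ∎

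## 5. Proof of Theorem 2

Write $U=U_r$, $Q=Q_r$, $R=(D+i)^{-1}$ and $R_r=(D_r+i)^{-1}$.

### Part (a)

It suffices to consider smooth $\varphi$. By (2) and (4), $\|(1-\mathbf P)I\varphi\|\lesssim hr^{-2}\|\varphi\|_1$, so $U^*U\to1$ strongly. We have $Q(f)U-Uf=U(f_h-f)\to0$ and $\Gamma_rU=U\gamma$. By (7), $G(y,x)=(1+O(|z|))G(x,y)$. Hence $\|JI\varphi-Ij\varphi\|\lesssim\ell\|\varphi\|_{C^1}$. Since $J$ commutes with $\mathbf P$, this proves (a).

### Part (b)

Off the main block, $\|R_r\|\le r$. On the main block, let $\Psi=(\psi,\chi)=R_rF$, where $F=(F_1,F_2)$ and $\|F\|\le1$. Then $\|\Psi\|\le1$ and $\|D_r\Psi\|\le1$.

*Step 1: the energy identity.* The normal $\beta$ anticommutes with $\mathbf T^\flat$ and commutes with $B^\flat$, $\mathbf w$ and $\mathbf P$. So (3) gives
$$\langle\psi,\mathbf w\psi\rangle+\frac2r\|\chi\|^2=\operatorname{Re}\langle(\beta\psi,-\beta\chi),D_r\Psi\rangle\le1.$$
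The spectral theorem gives $(1-S)^2\le2\widetilde\Lambda/\Omega$. Consequently
$$\|\chi\|+\|(1-e_x)\psi\|\lesssim r^{1/2},\qquad\|\psi-\mathbf S\psi\|\lesssim r^{3/2}.\tag{11}$$

*Step 2: localization.* The second row of $(D_r+i)\Psi=F$, together with (11), gives $\|\mathbf PB^\flat\psi\|\lesssim r^{-1/2}$. The adjoint of (10) for $B^*$ says that $\|\mathbf S\mathbf PB^\flat-B\mathbf S\|\lesssim1$. Hence $\|B\mathbf S\psi\|\lesssim r^{-1/2}$.

Apply (6) to $\mathbf S\psi$, and use (11) and $II^*=e_xI_0I_0^*$. With $u=I^*\psi$, we obtain
$$\|\psi-Iu\|+\|\mathbf S\psi-Iu\|\lesssim r^{1/2}.\tag{12}$$

*Step 3: the induced equation.* Take $\varphi\in C^\infty(E)$ with $\|\varphi\|_1\le1$, and put $\Phi=\mathbf P\mathbf SI\varphi$. By (2) and (4), $\|\Phi-I\varphi\|\lesssim(h+\Omega^{-1})r^{-2}\lesssim r^4$. Since $\|\mathbf w\|\lesssim r^{-3}$, estimates (4) and (10) give
$$\|\mathbf w\Phi\|+\|B^\flat\Phi\|+\|\mathbf T^\flat\Phi-\mathbf S\mathbf TI\varphi\|\lesssim r.$$
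Pair the first row of $(D_r+i)\Psi=F$ with $\Phi$, and then use (5) and (12):
$$\langle\varphi,I^*F_1\rangle=\langle\mathbf TI\varphi,\mathbf S\psi\rangle+\langle-i\varphi,u\rangle+O(r)=\langle(D-i)\varphi,u\rangle+O(r^{1/2}).$$
By ellipticity, $(D-i)^{-1}:L^2\to H^1$ is bounded and preserves smoothness. Hence $\|u-RI^*F_1\|\lesssim r^{1/2}$. With (11) and (12), this gives $\|R_rF-IRI^*F\|\lesssim r^{1/2}$.

Also $\|(1-\mathbf P)IR^*\|\lesssim hr^{-2}$. So, as operators on $L^2(M\times M,V)$,
$$\|R_r\mathbf P-IRI^*\|\lesssim r^{1/2}.\tag{13}$$
Compressing by $\mathbf P$ proves (b).

*Consequences.* Both $g\mapsto g(D_r)\mathbf P$ and $g\mapsto Ig(D)I^*$ are \*-homomorphisms on $C_0(\mathbb R)$. By (13) and Stone–Weierstrass, for every $g\in C_0(\mathbb R)$,
$$\|g(D_r)\mathbf P-Ig(D)I^*\|\to0,\qquad\|g(D_r)U-Ug(D)\|\to0.\tag{14}$$

Let $\mathcal B$ and $\mathcal B_r$ be the unit $\mathsf{DN}$-balls. For $\xi\in\mathcal B$, put $\xi_r=R_rU(D+i)\xi$. Then, uniformly in $\xi$,
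$$\xi_r=U\xi+o(1),\qquad D_r\xi_r=UD\xi+o(1).\tag{15}$$
For $\eta\in\mathcal B_r$, put $\xi=RU^*(D_r+i)\eta$. Then $U\xi=\eta+o(1)$, $\xi=U^*\eta+o(1)$ and $D\xi=U^*D_r\eta+o(1)$, again uniformly. Rescaling by factors $1+o(1)$ gives
$$\operatorname{Haus}(U\mathcal B,\mathcal B_r)\to0.\tag{16}$$

### Part (c)

The operator $J\theta J^{-1}$ commutes with the left action, so $\mathsf L_r(a)=\|[\theta,a]\|$.

Let $f$ be smooth and real. Then $[\Xi_2,Qf]=0$, and Schur's test gives $\|[\Xi_1,Qf]\|\le\operatorname{Lip}f$. On the main block, $f_h$ commutes with $P$. Replacing $f_h$ by $f$ in the uncompressed commutator costs $O(\Omega^4h)$. Moreover $\|[T,f]\|=\operatorname{Lip}f$, and
$$[\widetilde\Lambda,f]=(1+\Lambda/\Omega)^{-1}[\Lambda,f](1+\Lambda/\Omega)^{-1}$$
is uniformly bounded, since $\Lambda$ is pseudodifferential of order one. The functions $e$ and $X_a$ commute with $f$. So (9) yields
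$$\limsup_{r\to0}\mathsf L_r(Qf)\le\operatorname{Lip}f.$$
The unit Lipschitz ball is compact modulo constants, and smooth functions with $\operatorname{Lip}f<1$ are dense in it. This proves one half of (c).

Conversely, let $\mathsf L_r(a)\le1$ and let $a_0$ be the diagonal part of $a$. The bound $\|[\Xi_2,a]\|\le1$ makes every off-diagonal entry at most $1/(N\|\Xi_1\|)$. Thus
$$\|a-a_0\|\le\|\Xi_1\|^{-1}\le r,\qquad\|[\Xi_1,a_0]\|\le3.$$
So the values of $a_0$ at adjacent points differ by at most $9h\nu$. Following a minimizing geodesic joins any $y,y'\in Y$ by at most $2\operatorname{dist}(y,y')/h$ edges. Hence $a_0$ is $18\nu$-Lipschitz on $Y$, and it extends to $M$ with the same constant.

Now take any sequence $r\to0$ and elements $a_r$ with $\mathsf L_r(a_r)\le1$. After subtracting scalars and passing to a subsequence, Arzelà–Ascoli gives a Lipschitz function $f$ with $\|a_r-Qf\|\to0$. For $\xi,\eta\in\mathcal B$, part (a) and (15) give
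$$\langle\xi_r,[D_r,a_r]\eta_r\rangle\longrightarrow\langle D\xi,f\eta\rangle-\langle f\xi,D\eta\rangle.$$
Thus $\operatorname{Lip}f=\|[D,f]\|\le1$. This proves the other half of (c).

### Part (d)

A matrix commuting with $\Xi_1$ and $\Xi_2$ is scalar, so the fuzzy spaces are metric.

Choose $\rho=\rho_r\to0$ larger than $h$, than the Hausdorff distances in (c) and (16), and than
$$\sup_{\xi\in\mathcal B}\|(1-U^*U)\xi\|.$$
This supremum tends to zero because $\mathcal B$ is compact. Note that $\|Q(f)U-Uf\|\le\rho\operatorname{Lip}f$. On $C(M)\oplus M_N$, on $H\oplus H_r$ and on $\mathbb C^2$ respectively, define
$$\mathsf L(f,a)=\max\{\operatorname{Lip}f,\ \mathsf L_r(a),\ \|Qf-a\|/\rho\},$$
$$\mathsf{TN}(\xi,\eta)=\max\{\mathsf{DN}(\xi),\ \mathsf{DN}_r(\eta),\ \|U\xi-\eta\|/(2\rho)\},$$
$$\mathsf L'(\lambda,\mu)=|\lambda-\mu|/(5\rho).$$

We check that these data, with the coordinate projections, form a tunnel. The seminorm $\mathsf L$ is lower semicontinuous, and it is Leibniz because $Q$ is a homomorphism. Its unit ball is compact modulo scalars, so it defines a quantum compact metric space. The unit ball of $\mathsf{TN}$ is compact. The quotient conditions follow from the choice of $\rho$. The remaining Leibniz inequalities follow from
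$$\|Uf\xi-a\eta\|\le\|(Uf-Q(f)U)\xi\|+\|Qf-a\|\|\xi\|+\|a\|\|U\xi-\eta\|\le2\rho\bigl(\mathsf L(f,a)+\|a\|\bigr)\mathsf{TN}(\xi,\eta)$$
and
$$|\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle|\le5\rho\,\mathsf{TN}(\xi,\eta)\,\mathsf{TN}(\xi',\eta').$$

A state $\sigma$ of $M_N$ is within $\rho$ of $\sigma\circ Q$. A point of $M$ is within $h+\rho$ of the diagonal state at a nearest point of $Y$. The two characters of $\mathbb C^2$ are at distance $5\rho$. By convexity, the extent is at most $5\rho$.

The functions $e^{it\lambda}/(\lambda+i)$, for $t$ in a compact interval, form a compact subset of $C_0(\mathbb R)$. So (14) gives
$$\kappa_r(t):=\sup_{\xi\in\mathcal B}\|e^{itD_r}U\xi-Ue^{itD}\xi\|\to0$$
locally uniformly in $t$. By (16), every vector in $\mathcal B$ or $\mathcal B_r$ belongs to a pair $(\xi,\eta)\in\mathcal B\times\mathcal B_r$ with $\|U\xi-\eta\|\le\rho$. For such a pair, the left side of (1) is at most $(4\rho+\kappa_r(t))\mathsf{TN}(\omega)$. Taking $\varepsilon_r\to0$ slowly enough proves (d).

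### Part (e)

By (14), eigenvalues in bounded intervals converge with multiplicity. Hence (e) holds for $g\in C_c(\mathbb R)$.

By (13) and Weyl's law, the $k$-th singular value of $R_r$ is $O(k^{-1/n}+r^{1/2})$. Since $\dim H_r\lesssim r^{-72n}$, the traces $\operatorname{Tr}|R_r|^{144n}$ are uniformly bounded. The tails of $\operatorname{Tr}g(D_r)$ are therefore uniformly small for Schwartz $g$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Fix a free ultrafilter $\mathcal U$, and let $H_{\mathcal U}$ be the Hilbert space ultraproduct of the $H_k$. A bounded sequence of operators $T_k$ induces an operator $T_{\mathcal U}$. Finite dimensionality enters through one fact:

$(*)$ If each $T_k$ maps between spaces of equal finite dimension and $T_{\mathcal U}$ is Fredholm, then $\operatorname{ind}T_{\mathcal U}=0$.

Indeed, $T_k=v_k|T_k|$ with $v_k$ unitary. So $T_{\mathcal U}$ is a unitary times a self-adjoint operator.

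*Step 1: embedding the limit.* Take tunnels as in Section 2. Write $\Pi_k,\pi_k$ for the maps to the $k$-th triple and $\Pi_k',\pi_k'$ for the maps to the limit. The extent bound and the inner Leibniz inequality give
$$|\langle\Pi_k\omega,\Pi_k\omega'\rangle-\langle\Pi_k'\omega,\Pi_k'\omega'\rangle|\lesssim\varepsilon_k\mathsf{TN}(\omega)\mathsf{TN}(\omega'),\tag{17}$$
$$\|d\|\le\|\pi_k'd\|+\varepsilon_k\mathsf L(d)\qquad(d=d^*).\tag{18}$$

For $\xi\in\operatorname{dom}D$, choose $\omega_k$ with $\Pi_k'\omega_k=\xi$ and $\mathsf{TN}(\omega_k)$ bounded. Put $W\xi=(\Pi_k\omega_k)_k$. By (17), this is independent of the choices and extends to a linear isometry $W:H\to H_{\mathcal U}$.

Every sequence $(\xi_k)$ with $\mathsf{DN}_k(\xi_k)$ bounded lies in $WH$. To see this, lift it to a $\mathsf{TN}$-bounded sequence $\omega_k$. By compactness, $\Pi_k'\omega_k$ converges along $\mathcal U$ to some $\xi\in\operatorname{dom}D$. Applying (17) to the difference of $\omega_k$ and a lift of $\xi$ gives $(\xi_k)=W\xi$.

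For self-adjoint $a\in A$ with $\mathsf L(a)<\infty$, choose $d_k$ with $\pi_k'd_k=a$ and $\mathsf L(d_k)$ bounded. Put $a_k=\pi_kd_k$ and $\iota(a)=(a_k)_{\mathcal U}$. The norms $\|[D_k,a_k]\|$ are bounded. By (18) and the Leibniz inequality, $\iota$ is well defined and extends to a unital \*-homomorphism on $A$. The modular Leibniz inequality gives $\iota(a)W=Wa$.

*Step 2: resolvents.* Given $\xi$ with $\mathsf{DN}(\xi)\le1$, choose partners $\xi_k$ as in (1). The sequence $(e^{itD_k}\xi_k)$ lies in $WH$ by Step 1. Testing (1) on lifts of vectors in $\operatorname{dom}D$ gives
$$(e^{itD_k}\xi_k)_k=We^{itD}\xi\qquad(t\ge0).$$
In particular $(\xi_k)=W\xi$. The paths $t\mapsto e^{itD_k}\xi_k$ are uniformly bounded and Lipschitz, so we may integrate against $e^{-t}\,dt$. With $R_k=(D_k+i)^{-1}$, this gives $R_{\mathcal U}W=WR$.

By Step 1, the range of $R_{\mathcal U}^*$ lies in $WH$, so $R_{\mathcal U}$ vanishes on $(WH)^\perp$. Hence $R_{\mathcal U}=WRW^*$, and
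$$(g(D_k))_{\mathcal U}=Wg(D)W^*\qquad(g\in C_0(\mathbb R)).\tag{19}$$

*Step 3: the complement carries no index.* Put $F=\frac2\pi\arctan D$ and $F_k=\frac2\pi\arctan D_k$. Apply (19) to the functions defining $FR$ and $1-F^2$. With respect to $H_{\mathcal U}=WH\oplus(WH)^\perp$, we obtain
$$F_{\mathcal U}=F\oplus F',\qquad F'^2=1,\qquad\iota(a)=a\oplus\iota'(a).$$

We claim that $F'$ commutes with $\iota'(A)$. For $a_k$ as above,
$$[F_k,a_k]=-\frac1\pi\int_{|y|\ge1}(D_k+iy)^{-1}[D_k,a_k](D_k+iy)^{-1}\,dy.$$
Let $(\xi_k)\perp WH$ with $\|\xi_k\|\le1$. Then $\|R_k\xi_k\|\to0$ along $\mathcal U$. For $|y|\ge1$,
$$\|(D_k+iy)^{-1}\xi_k\|\le\min(\|R_k\xi_k\|,|y|^{-1})\le\|R_k\xi_k\|^{1/2}|y|^{-1/2}.$$
Thus $\|[F_k,a_k]\xi_k\|\lesssim\|R_k\xi_k\|^{1/2}\to0$. The claim follows by density.

*Step 4: the pairings.* Let $u\in M_m(A)$ be unitary, and put $F_+=(1+F)/2$. Up to sign, the odd pairing is the index of
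$$T=F_+uF_++1-F_+.$$
The same expression in $F_{\mathcal U}$ and $\iota(u)$ is induced by square matrices. By Step 3 it is the direct sum of $T$ and a unitary. So $(*)$ gives $\operatorname{ind}T=0$, proving (i).

For (ii), the operator $\Gamma_{\mathcal U}$ preserves sequences of bounded graph norm, so it preserves $WH$. Its restriction commutes with $A$ and anticommutes with $F$, hence with $D$. It is therefore a grading of the limit.

Let $\mathsf p\in M_m(A)$ be a projection. By functional calculus, $\iota(\mathsf p)$ is represented by projections $\mathsf p_k\in M_m(A_k)$. Since $\operatorname{Tr}(\Gamma_k\mathsf p_k)=0$, the maps
$$\mathsf p_kF_k\mathsf p_k:\mathsf p_k(H_k^+)^m\to\mathsf p_k(H_k^-)^m$$
act between spaces of equal dimension. By Step 3, their ultraproduct is the direct sum of a unitary and $\mathsf pF\mathsf p:\mathsf p(H^+)^m\to\mathsf p(H^-)^m$. The index of the latter is the even pairing, and it vanishes by $(*)$. ∎

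## 7. Proof of Theorem 1

Let $j_M$ be the charge conjugation of $M$, and for even $n$ let $\gamma_M$ be the chirality. They have the signs of KO-dimension $n$.

*Existence without doubling.* Let $n$ be even. Take $E=\mathbb S$ and $\beta=\gamma_M$. Put $j=j_M$ if $n\equiv0\pmod4$, and $j=j_M\gamma_M$ if $n\equiv2\pmod4$. For $n\equiv0,2,4,6\pmod 8$, the signs $(\epsilon,\epsilon')$ are respectively $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$, and $j\beta=\epsilon'\beta j$. This is a Dirac datum of KO-dimension $n-1$ with a normal, so Theorem 2 applies.

*Existence with doubling.* For any $n$, take $E=\mathbb S\otimes\mathbb C^2$ and, with $\sigma_i$ the Pauli matrices,
$$D=D_M\otimes\sigma_3,\qquad j=j_M\otimes(\text{complex conjugation}),\qquad\gamma=\gamma_M\otimes\sigma_3.$$
This datum has KO-dimension $n$. A normal is $1\otimes\sigma_1$ if $\epsilon'=1$, and $1\otimes\sigma_2$ if $\epsilon'=-1$. Theorem 2 applies again.

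*Nonexistence.* By the index theorem, $D_M$ pairs to $\pm1$ with the Bott class in $K^n(M)$ supported in a coordinate ball [20, Ch. 11]. For odd $n$, Theorem 3(i) therefore excludes all finite-dimensional approximations.

Let $n$ be even. A grading of the canonical triple commutes with $C(M)$ and anticommutes with Clifford multiplication. So it has the form $f\gamma_M$, with $f$ measurable and $\pm1$-valued. The function $f$ commutes with $D_M$, so it is constant. Every grading thus has a nonzero index pairing. Fuzzy spaces of even KO-dimension satisfy $\operatorname{Tr}(\Gamma a)=0$, so Theorem 3(ii) excludes them. ∎

**Remark.** Theorem 2 needs neither a spin structure nor an orientation. Take $D=d+d^*$ on complex differential forms, with $j$ complex conjugation, $\beta$ the parity operator and $s=7$. It follows that the Hodge–Dirac triple of every closed connected Riemannian manifold is a limit of fuzzy spaces.
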